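\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Occupation densities for SPDEs with reflection:\\
a short proof from the Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\maketitle

\begin{abstract}
Zambotti proved that the reflecting measure of the Nualart--Pardoux
equation has a density in space, identified this density with a
renormalized local time, and found how the measure blows up at the
boundary. We give a shorter proof of these results. It rests on one
inequality for the pinned Bessel bridge, obtained by changing a single
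Gaussian coefficient of the bridge and applying the Harnack inequality.
No auxiliary SPDE, gradient estimate for potentials or projection
between Dirichlet spaces is needed. The proof also gives joint
continuity of the local times in time, space and level.
\end{abstract}

\section{Introduction}

Let $(u,\eta)$ solve the reflected stochastic heat equation of Nualart
and Pardoux \cite{nupa}:
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial\theta^2}
+\frac{\partial^2W}{\partial t\partial\theta}+\eta,
\qquad t\ge0,\ \theta\in(0,1),\\[3mm]
u(0,\cdot)=x,\quad u(t,0)=u(t,1)=0,\\[1mm]
u\ge0,\quad \eta\ge0,\quad \int u\,d\eta=0.
\end{array}\right.
\end{equation}
Here $W$ is a Brownian sheet, $u$ a continuous function and $\eta$ a
measure. The law $\nu$ of the 3-dimensional Bessel bridge from $0$ to
$0$ is reversible for $u$.

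Our purpose is to give a simple proof of the following results of
Zambotti \cite[Theorems 3.2 and 4.1]{za04}.
\begin{itemize}
\item[1.] $\eta([0,t],d\theta)=\frac14\,l(t,\theta)\,d\theta$, where
$l(\cdot,\theta)$ is an additive functional of $u$, carried by
$\{t:u(t,\theta)=0\}$, with an explicit Revuz measure.
\item[2.] $l(t,\theta)=\lim_{\epsilon\downarrow0}3\epsilon^{-3}
\int_0^t1_{[0,\epsilon]}(u(s,\theta))\,ds$.
\item[3.] The process $u(\cdot,\theta)$ has occupation densities
$l^a(\cdot,\theta)$, $a\ge0$, which are additive functionals of $u$.
\item[4.] $l(t,\theta)=\lim_{a\downarrow0}a^{-2}\,l^a(t,\theta)$.
\item[5.] $\lim_{\epsilon\downarrow0}\sqrt\epsilon\int_0^a
(1\wedge\frac\theta\epsilon)\,\eta([0,t],d\theta)=\sqrt{2/\pi}\;t$ for
$a\in(0,1)$, and likewise at $\theta=1$.
\end{itemize}
The precise statements are Theorems \ref{occ} and \ref{main} below.

For reflecting Brownian motion, the link between the reflecting term and
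the occupation densities comes from Tanaka's formula, which is not
available for $u(\cdot,\theta)$. The earlier paper \cite{za02} computed
the Revuz measure of $\eta([0,\cdot]\times I)$ for an interval $I$. This
identifies $\eta$ once $l$ has been constructed, and we use it for that
purpose, as \cite{za04} does. The difficulty is to construct $l$ and
$l^a$ at a fixed $\theta$, and to prove that the limits exist.

In \cite{za04} this takes three stages. The potentials of an
$\R^3$-valued linear SPDE, and their gradients, are estimated by means of
two-sided heat kernel bounds. They are then projected onto the Dirichlet
space of $u$. Finally, potential theory turns them into additive
functionals. We know of no other proof; see \cite{elza,llz} for later
work on related equations.

We replace these stages by a direct estimate on the semigroup $P_t$ of
$u$. Write $\nu=\int_0^\infty\sigma_{\theta,a}\,a^2\,da$, with
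$\sigma_{\theta,a}$ carried by $\{x:x(\theta)=a\}$. Then for $q>1$ and
$t\le1$,
\begin{equation}\label{trace}
\int|P_t\varphi|^q\,d\sigma_{\theta,a}\ \le\ C\,t^{-3/4}
\int|\varphi|^q\,d\nu .
\end{equation}
Indeed, a Brownian bridge in $\R^3$ can be pinned at $\theta$ by adding a
tent of width $r$ and height of order $\sqrt r$, at the price of a factor
$r^{-3/2}$. The tent has $L^2$-norm of order $r$, and by the Harnack
inequality $P_t$ tolerates displacements of order $\sqrt t$. Taking
$r\simeq\sqrt t$ gives (\ref{trace}).

Since $t^{-3/4}$ is integrable at $0$, Kac's moment formula and
Kolmogorov's criterion show that the occupation measure of the stationary
solution has a jointly continuous density with respect to $a^2\,da$.
Points 2--4 are then statements about one continuous function. In
particular, the almost sure limits require no passage to subsequences.
A weighted form of (\ref{trace}) handles arbitrary initial conditions,
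and point 5 reduces to a variance bound given by the maximum principle.

The tools are known. The dimension-free Harnack inequality is due to Wang
\cite{wa}, and its proof by coupling to Arnaudon, Thalmaier and Wang
\cite{atw}; see also \cite{wabook}. Zhang \cite{zh} established it for
reflected SPDEs. The tent comes from L\'evy's construction of Brownian
motion, and the moment method for local times is classical
\cite{kac,geho}. Reduction to the stationary case and comparison on
subintervals are used for (\ref{spde}) in \cite{dmz}. The normalization
by $a^2\,da$ appears in \cite{elza}. The idea of testing the equation
against a function with a corner, for point 5, is from \cite{za04}. Our
contribution is (\ref{trace}) and its use.

Section 2 proves (\ref{trace}) and the moment bound. Section 3 constructs
the occupation densities, and Section 4 treats $\eta$.

\section{The pinned Bessel bridge}

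Let $H=L^2(0,1)$, with norm $\|\cdot\|$, and $K_0=\{x\in H:x\ge0\}$. Let
$C_0$ be the space of continuous functions on $[0,1]$ vanishing at $0$
and $1$; we put $x(\theta)=0$ for $x\in H\setminus C_0$. We write
$X_t=u(t,\cdot)$, and $u^x$ when the initial value matters. The first
line of (\ref{spde}) means that for $h\in C^2([0,1])\cap C_0$,
\begin{equation}\label{weak}
\langle X_t-x,h\rangle=\frac12\int_0^t\langle X_s,h''\rangle\,ds+W_t(h)
+\int_0^1h(\theta)\,\eta([0,t],d\theta),
\end{equation}
where $W_t(h)=\int_0^t\int_0^1h\,dW$. In particular
$\int\theta(1-\theta)\,\eta([0,t],d\theta)<\infty$.

By \cite{nupa}, for $x\in K_0\cap C_0$ there is a unique solution, and
$u$ is a.s.\ the locally uniform limit of the solutions $u_N$ of the
penalized equation, in which $\eta$ is replaced by $Nu_N^-$. The
difference of two penalized solutions with the same noise solves
$\partial_tD=\frac12D''-cD$ with $0\le c\le N$. So the maximum principle
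gives
\begin{equation}\label{comp}
|u^x(t,\theta)-u^y(t,\theta)|\le S_t|x-y|(\theta),\qquad\quad
u^x\ge u^I\ \text{ on }[0,\infty)\times I.
\end{equation}
Here $S_t$ is the Dirichlet heat semigroup, and $u^I$ is the solution on
an interval $I\subset[0,1]$ with zero initial and boundary data. For the
second inequality, note that up to any fixed time the boundary values of
$u_N-u^I_N$ are at least $-\sup u_N^-$, which tends to $0$.

By (\ref{comp}), $u^x$ extends by continuity to all $x\in K_0$. The
extension is continuous on $(0,\infty)\times[0,1]$ and solves the
equation from every time $s>0$; letting $s\downarrow0$ gives
(\ref{weak}). The process $X$ is continuous in $K_0$ and Feller, hence
strong Markov. We denote its laws by $\PP_x$ and its semigroup by $P_t$.
By \cite{za02}, $P_t$ is symmetric in $L^2(\nu)$. We write $\|\cdot\|_q$
for the norm of $L^q(\nu)$. Below, $\varphi$ and $\psi$ are bounded Borel
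functions on $K_0$, and $J=[\delta,1-\delta]$ with $\delta\in(0,1/2)$
arbitrary.

Let $\beta$ be a standard Brownian bridge in $\R^3$, so that $|\beta|$
has law $\nu$. Since the law of $\beta$ has full support in $H^3$, $\nu$
has full support in $K_0$. Fix a unit vector $\omega_0\in\R^3$. For
$z=(\theta,a)\in(0,1)\times[0,\infty)$ set
\[
k_\theta(\theta')=\frac{\theta'}\theta\wedge\frac{1-\theta'}{1-\theta},
\qquad Y^z=\big|\beta+(a\omega_0-\beta(\theta))\,k_\theta\big| .
\]
The law of $Y^z$ is $\nu(\,\cdot\,|\,x(\theta)=a)$. We define
\begin{equation}\label{sigma}
\sigma_z=c(z)\,\nu(\,\cdot\,|\,x(\theta)=a),\qquad
c(z)=\sqrt{\frac2{\pi\theta^3(1-\theta)^3}}\,
\exp\Big(-\frac{a^2}{2\theta(1-\theta)}\Big).
\end{equation}
Then $z\mapsto\sigma_z$ is weakly continuous and
$\nu=\int_0^\infty\sigma_{\theta,a}\,a^2\,da$. For $\epsilon>0$ let
\[
f_{z,\epsilon}(x)=\frac{3\cdot1_{[a,a+\epsilon)}(x(\theta))}
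{(a+\epsilon)^3-a^3},\qquad
A(t,z,\epsilon)=\int_0^tf_{z,\epsilon}(X_s)\,ds .
\]
A change of variable gives
\begin{equation}\label{avg}
f_{z,\epsilon}\,\nu=\int_0^1\sigma_{\theta,a_v}\,dv,\qquad
a_v=\big((1-v)a^3+v(a+\epsilon)^3\big)^{1/3}.
\end{equation}
By Minkowski's inequality, $a_v$ is Lipschitz in $(a,\epsilon)$,
uniformly in $v$.

The goal of this section is the following bound.

\begin{proposition}\label{mom}
For all $M,n\ge1$, the map
$(t,\theta,a,\epsilon)\mapsto A(t,(\theta,a),\epsilon)$ is H\"older
continuous of order $1/16$ from the box
$[0,M]\times J\times[0,M]\times(0,1]$ to $L^n(\PP_\nu)$.
\end{proposition}

We need two lemmas. The first is the known Harnack inequality, whose
short proof we include.

\begin{lemma}\label{harnack}
Let $p,q\in(1,\infty)$ be conjugate, $x,y\in K_0$ and $t>0$. Then
\begin{align}
|P_t\varphi(y)|^q&\le P_t|\varphi|^q(x)\,
\exp\big(p\|x-y\|^2/2t\big),\label{har}\\
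|P_t\varphi(x)-P_t\varphi(y)|&\le2\,t^{-1/2}\,\|x-y\|\,
\|\varphi\|_\infty ,\label{lip}
\end{align}
and $P_t(y,\cdot)\ll\nu$.
\end{lemma}
{\bf Proof.} Let $x,y\in K_0\cap C_0$ and $\lambda=\|x-y\|/\sqrt t$. Let
$U$ solve the penalized equation from $x$. Let $V$ solve it from $y$ on
$[0,t)$, with the additional drift $b_s=(U_s-V_s)/(t-s)$. Then
$(U_s-V_s)/(1-s/t)$ solves $\partial_sD=\frac12D''-cD$ with $c\ge0$, so
its norm is at most $\|x-y\|$. Hence $V_{t-}=U_t$ and
$\int_0^t\|b_s\|^2ds\le\lambda^2$.

By Girsanov's theorem, the penalized semigroup at $y$ equals
$\E[R\,\varphi(U_t)]$, for a density $R$ with
$\E R^m\le e^{m(m-1)\lambda^2/2}$ for all $m>1$. H\"older's inequality
gives (\ref{har}) for this semigroup. The bound
$\E|R-1|\le2\wedge(e^{\lambda^2}-1)^{1/2}\le2\lambda$ gives (\ref{lip}),
with $\sup|\varphi|$ on the right. For continuous $\varphi$, let
$N\to\infty$ and extend to $x,y\in K_0$ by continuity. Borel $\varphi$
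are handled by approximation in $L^q(P_t(x,\cdot)+P_t(y,\cdot))$.

Finally, if $\nu(B)=0$ then $P_t1_B(x)=0$ for some $x$, and so for all
$x$ by (\ref{har}). Thus $P_t(y,\cdot)\ll\nu$, and $\sup|\varphi|$ can be
replaced by $\|\varphi\|_\infty$. \quad$\square$

\begin{lemma}\label{tent}
Let $p,q\in(1,\infty)$ be conjugate, $z=(\theta,a)\in J\times[0,\infty)$,
$0<r\le\delta$ and $pr^2\le t$. Then, with a universal constant $C$,
\[
\sigma_z(|P_t\varphi|^q)\le C\,\nu(w\,P_t|\varphi|^q),\qquad
w(x)=r^{-3/2}\Big(1\wedge\frac r{a^2}\Big)e^{-(x(\theta)-a)^2/12r}.
\]
In particular (\ref{trace}) holds for $\theta\in J$, $a\ge0$ and $t\le1$,
with $C=C(\delta,q)$.
\end{lemma}
{\bf Proof.} Set
\[
h(\theta')=\Big(1-\frac{|\theta'-\theta|}r\Big)^+,\qquad
\xi=\beta(\theta)-\frac{\beta(\theta-r)+\beta(\theta+r)}2,\qquad
\tilde\beta=\beta-\xi h .
\]
In each coordinate, $\xi$ has variance $r/2$ and its covariance with
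$\beta(\theta')$ is $\frac r2h(\theta')$. So $\xi$ is independent of
$\tilde\beta$ and has density
$\gamma(\cdot)=(\pi r)^{-3/2}e^{-|\cdot|^2/r}$. For $\alpha\in\R^3$ and
$\zeta=\alpha-\tilde\beta(\theta)$ we have
\begin{equation}\label{pin}
\sigma_{\theta,|\alpha|}(\psi)=4\pi\,
\E\big[\gamma(\zeta)\,\psi(|\tilde\beta+\zeta h|)\big].
\end{equation}
Indeed, for continuous $\psi$ both sides are continuous densities of the
measure $4\pi\,\E[\psi(|\beta|);\beta(\theta)\in d\alpha]$.

Take $|\alpha|=a$ and $\psi=|P_t\varphi|^q$. The integrand in (\ref{pin})
is independent of $\xi$, so restricting it to $\{|\xi|^2\le r\}$ only
changes the expectation by a universal factor. Put
$\Delta=\alpha-\beta(\theta)=\zeta-\xi$. On this event
$|\zeta|^2\ge|\Delta|^2/2-r$, so that
\[
\gamma(\zeta)\le Cr^{-3/2}e^{-|\Delta|^2/2r}.
\]
Moreover $\tilde\beta+\zeta h=\beta+h\Delta$ and $\|h\|^2=2r/3$. By
(\ref{har}) and $pr^2\le t$,
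\[
\psi(|\tilde\beta+\zeta h|)\le P_t|\varphi|^q(|\beta|)\,
e^{|\Delta|^2/3r}.
\]
Therefore
\begin{equation}\label{tent1}
\sigma_z(|P_t\varphi|^q)\le Cr^{-3/2}\,
\E\big[e^{-|\alpha-\beta(\theta)|^2/6r}\,P_t|\varphi|^q(|\beta|)\big].
\end{equation}
With $r=\delta\sqrt{t/p}$, this and the invariance of $\nu$ give
(\ref{trace}).

To obtain the weight $w$, average (\ref{tent1}) over the sphere
$|\alpha|=a$. With $b=|\beta(\theta)|$, the exponential averages to
\[
e^{-(a-b)^2/6r}\int_0^1e^{-2abv/3r}\,dv\ \le\
C\Big(1\wedge\frac r{a^2}\Big)e^{-(a-b)^2/12r}.
\]
Here we used that the integral is at most $3r/a^2$ if $b\ge a/2$, and
that $e^{-(a-b)^2/12r}\le48r/a^2$ if $b<a/2$. \quad$\square$

\vspace{.3cm}\noindent
{\bf Proof of Proposition \ref{mom}.} We may assume that $n$ is even.
Constants depend on $\delta,M,n$. In Step 1 we take $s,t\in(0,1]$ and
$z,z'\in J\times[0,M+1]$. On this set $c$ is Lipschitz and bounded away
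from $0$.

\vspace{.2cm}\noindent
{\bf Step 1.} Let $T^z_t\varphi$ be the random variable
$P_t\varphi(Y^z)$. The formula for $Y^z$ gives
$\E\|Y^z-Y^{z'}\|^n\le C|z-z'|^{n/2}$. So by (\ref{trace}) and
(\ref{lip}), for $b\in(1,\infty)$,
\begin{align}
\|T^z_t\varphi\|_{L^b}&\le C_b\,t^{-3/(4b)}\|\varphi\|_b,\label{T1}\\
\|(T^z_t-T^{z'}_t)\varphi\|_{L^n}&\le
C\,|z-z'|^{1/2}\,t^{-1/2}\|\varphi\|_\infty.\label{T2}
\end{align}
Let $q\in(8/7,\infty)$. Apply the Riesz--Thorin theorem to
$T^z_t-T^{z'}_t$, with weight $7/8$ on (\ref{T1}) for $b=7q/8$, and
weight $1/8$ on (\ref{T2}). This yields
\begin{equation}\label{T3}
\|(T^z_t-T^{z'}_t)\varphi\|_{L^{\bar q}}\le C_q\,|z-z'|^{\frac1{16}}\,
t^{-\frac3{4q}-\frac1{16}}\|\varphi\|_q,\qquad
\frac1{\bar q}=\frac1q+\frac1{8n}.
\end{equation}
Now let $p,q\in(8/7,\infty)$ satisfy $\frac1p+\frac1q+\frac1{8n}=1$, and
consider
\[
z\mapsto\sigma_z(P_s\psi\,P_t\varphi)
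=c(z)\,\E[T^z_s\psi\;T^z_t\varphi].
\]
Vary the three factors one at a time, and use (\ref{T1}), (\ref{T3}) and
H\"older's inequality. The supremum and the $\frac1{16}$-H\"older
seminorm of this function are then at most
\begin{equation}\label{bil}
C_{p,q}\;s^{-\frac3{4p}-\frac1{16}}\;t^{-\frac3{4q}-\frac1{16}}\,
\|\psi\|_p\|\varphi\|_q .
\end{equation}

\vspace{.2cm}\noindent
{\bf Step 2.} For parameters in the box, let either $g=f_{z,\epsilon}$
and $d=1$, or
\[
g=f_{z,\epsilon}-f_{z',\epsilon'},\qquad
d=(|z-z'|+|\epsilon-\epsilon'|)^{1/16}.
\]
For $0\le j\le n$ define $1/q_j=1/2-j/(8n)$, and let $p_j$ be conjugate
to $q_j$. All these exponents lie in $[8/5,8/3]$. By symmetry,
$\nu(\psi\,P_s(gP_t\varphi))=\nu(g\,P_s\psi\,P_t\varphi)$. So
(\ref{avg}) and (\ref{bil}), with $(p,q)=(p_{j-1},q_j)$, give
\[
\|P_s\,g\,P_t\|_{L^{q_j}(\nu)\to L^{q_{j-1}}(\nu)}\le
C\,d\;s^{-\frac3{4p_{j-1}}-\frac1{16}}\;t^{-\frac3{4q_j}-\frac1{16}} .
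\]
Let $0<s_1<\dots<s_n<\tau\le1$. Put $t_j=s_{j+1}-s_j$ for $0<j<n$,
$t_0=t_n=1$, and $B_j=P_{t_{j-1}/2}\,g\,P_{t_j/2}$. By the Markov
property, and since $1/p_j+1/q_j=1$,
\[
\Big|\E_\nu\prod_{j=1}^ng(X_{s_j})\Big|=|\nu(B_1\cdots B_n1)|
\le C\,d^n\prod_{j=1}^{n-1}t_j^{-7/8}.
\]
Integrating over $s_1,\dots,s_n$ we obtain
\[
\E_\nu\Big[\Big(\int_0^\tau g(X_s)\,ds\Big)^n\Big]\le
C\,d^n\,\tau^{n/8}.
\]
By stationarity, the first choice of $g$ controls the increments of $A$
in $t$, and the second those in $(z,\epsilon)$. \quad$\square$

\section{Occupation densities}

We realize $X$ on $E=C([0,\infty);K_0)$, with shifts $\vartheta_s$ and
the usual completed filtration. A positive continuous additive functional
(PCAF) \emph{in the strict sense} is an adapted process $B$ with the
following property. There is a set of paths, stable under shifts and of
full $\PP_x$-measure for every $x\in K_0$, on which $B$ is finite,
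continuous and non-decreasing, $B_0=0$, and
$B_{s+t}=B_s+B_t\circ\vartheta_s$. The Revuz measure of $B$ is
$\varphi\mapsto\E_\nu\int_0^1\varphi(X_t)\,dB_t$.

By \cite{za02}, $X$ is properly associated with the Dirichlet form
$\frac12\int\|\nabla\varphi\|^2d\nu$, to which ``quasi-every'' (q.e.)
refers. We use two general facts; see
\cite[Section IV.5 and Theorem VI.2.4]{maro}.
\begin{itemize}
\item[(a)] A Borel set is exceptional if each of its compact subsets is
$\PP_\nu$-a.s.\ never visited.
\item[(b)] Two PCAFs with the same Revuz measure coincide $\PP_\nu$-a.s.
\end{itemize}

\begin{definition}\label{conv}
A family $B^\lambda$ of PCAFs converges to $B$ if, locally uniformly in
$t\ge0$:
\begin{itemize}
\item[1.] $B^\lambda_t\circ\vartheta_s\to B_t\circ\vartheta_s$ for all
$s>0$, $\PP_x$-a.s., for every $x\in K_0$;
\item[2.] $B^\lambda_t\to B_t$, $\PP_x$-a.s., for q.e.\ $x\in K_0$;
\item[3.] $B^\lambda_t\to B_t$ in $\PP_x$-probability, for every
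$x\in K_0$.
\end{itemize}
\end{definition}
Conditions 1 and 2 give the convergence of \cite[Definition 3.2]{za04}.
Condition 3 covers the statements in the introduction of that paper.

\begin{theorem}\label{occ}
There is a jointly measurable family $L(\cdot,z)$,
$z=(\theta,a)\in(0,1)\times[0,\infty)$, of PCAFs in the strict sense with
the following properties, where $l^a(t,\theta):=a^2L(t,\theta,a)$.
\begin{itemize}
\item[1.] In the sense of Definition \ref{conv}, $L(\cdot,z)$ is
continuous in $z$ and $A(\cdot,z,\epsilon)\to L(\cdot,z)$ as
$\epsilon\downarrow0$. In the same sense $l^a(\cdot,\theta)$ is
continuous in $(\theta,a)$, and
\[
l^a(t,\theta)=\lim_{\epsilon\downarrow0}\frac1\epsilon
\int_0^t1_{[a,a+\epsilon]}(u(s,\theta))\,ds .
\]
\item[2.] The Revuz measures of $L(\cdot,z)$ and $l^a(\cdot,\theta)$ are
$\sigma_z$ and $a^2\sigma_z$. Both functionals increase only on
$\{t:u(t,\theta)=a\}$, and $l^0\equiv0$.
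\item[3.] For every $x\in K_0$, $\PP_x$-a.s., for all $t$, $\theta$ and
all bounded Borel $F$,
\begin{equation}\label{otf}
\int_0^tF(u(s,\theta))\,ds=\int_0^\infty F(a)\,L(t,\theta,a)\,a^2\,da .
\end{equation}
\end{itemize}
\end{theorem}

Since $P_s(x,\cdot)\ll\nu$, Proposition \ref{mom} controls every solution
after any time $s>0$. The next lemma shows that the remaining time
interval is negligible. It is needed only for the strict sense and for
condition 3.

\begin{lemma}\label{init}
For every $x\in K_0$,
\[
\lim_{\tau\downarrow0}\ \sup\big\{\E_xA(\tau,z,\epsilon):
z\in J\times[0,\infty),\ \epsilon>0\big\}=0 .
\]
\end{lemma}
{\bf Proof.} Constants depend only on $\delta$. Let $B(x,\rho)$ be the
ball in $K_0$ with centre $x$ and radius $\rho$. Exchanging the roles of
$p$ and $q$ in (\ref{har}) and integrating over this ball, we get for
$p\ge2$
\begin{equation}\label{ball}
|P_t\psi(x)|\le\nu(B(x,\rho))^{-1/p}\,e^{\rho^2/(pt)}\,\|\psi\|_p .
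\end{equation}

\vspace{.2cm}\noindent
{\bf Step 1.} Let $f=f_{(1/2,0),\epsilon}$. By (\ref{trace}), (\ref{avg})
and duality, $\|P_{1/2}f\|_2\le C$ for all $\epsilon>0$. Then
(\ref{ball}) gives $P_1f(0)\le C$, that is,
$\PP(u^0(1,1/2)<\epsilon)\le C\epsilon^3$.

For $\theta\in J$ and $t\le\delta^2$, let $I$ be the interval with centre
$\theta$ and length $\sqrt t$. By scaling, $u^I(t,\theta)$ has the law of
$t^{1/4}u^0(1,1/2)$. So (\ref{comp}) gives
\begin{equation}\label{small}
\PP_y(u(t,\theta)<\epsilon)\le C\,\epsilon^3\,t^{-3/4},\qquad
y\in K_0,\ \epsilon>0 .
\end{equation}

\vspace{.2cm}\noindent
{\bf Step 2.} Let $p,q,r,w$ be as in Lemma \ref{tent}, with
$t\le\delta^2$. By (\ref{small}),
\[
\E_y\,e^{-(u(t,\theta)-a)^2/12r}\le\int_0^\infty e^{-s}\,
\PP_y\big(u(t,\theta)<a+\sqrt{12rs}\big)\,ds
\le C\Big(1\wedge\frac{(a+\sqrt r)^3}{t^{3/4}}\Big).
\]
Separating the cases $a\le\sqrt r$ and $a>\sqrt r$, we find
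\[
P_tw\le C\kappa_t(a),\qquad
\kappa_t(a):=t^{-3/4}+r^{-1/2}\big(a^{-2}\wedge a\,t^{-3/4}\big).
\]
Lemma \ref{tent} and the symmetry of $P_t$ now give
$\sigma_z(|P_t\varphi|^q)\le C\kappa_t(a)\|\varphi\|_q^q$. Since
$\sigma_z(1)\le C$ and $\kappa_t\ge1$, it follows that
$|\sigma_z(P_t\varphi)|\le C\kappa_t(a)\|\varphi\|_q$. By (\ref{avg}) and
duality,
\[
\|P_tf_{z,\epsilon}\|_p\le C\int_0^1\kappa_t(a_v)\,dv .
\]
Fix $\rho>0$ and choose $p=\rho^2/t$ and $r=t/\rho$, so that $pr^2=t$.
For $t$ small enough, depending only on $x,\rho,\delta$, we have $p\ge2$
and $r\le\delta$, and (\ref{ball}) gives
$P_{2t}f_{z,\epsilon}(x)\le3\|P_tf_{z,\epsilon}\|_p$. Splitting the
integral at $t=a^4$ shows that
\[
\int_0^\tau\kappa_t(a)\,dt\le4\tau^{1/4}+6\sqrt\rho,\qquad a\ge0 .
\]
Hence the upper limit in the statement is at most $C\sqrt\rho$. Let
$\rho\downarrow0$. \quad$\square$

\vspace{.3cm}\noindent
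{\bf Proof of Theorem \ref{occ}.}

\vspace{.2cm}\noindent
{\bf Step 1.} Let $G$ be the set of paths such that $X$ is continuous
from $(0,\infty)$ to $C_0$, and (\ref{otf}) holds for all $t,\theta,F$
with some continuous function $L$ on
$[0,\infty)\times(0,1)\times[0,\infty)$. Clearly
$\vartheta_sG\subset G$. On $G$,
\begin{equation}\label{AL}
A(t,z,\epsilon)=\int_0^1L(t,\theta,a_v)\,dv\ \longrightarrow\ L(t,z)
\qquad(\epsilon\downarrow0),
\end{equation}
locally uniformly in $(t,z)$. So $L$ is unique, and $L(\cdot,z)$ is
additive and non-decreasing. It is constant on every compact subinterval
of $(0,\infty)$ on which $u(\cdot,\theta)\ne a$.

A path which is continuous from $(0,\infty)$ to $C_0$ belongs to $G$ if
and only if $A$ is uniformly continuous on the rational points of every
box. Necessity follows from (\ref{AL}). Conversely, extend $A$
continuously from the rational points, and let $L$ be the value of the
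extension at $\epsilon=0$. For rational $t,\theta$ and $b<b'$, cutting
$[b,b')$ into small rational intervals gives
\[
\int_0^t1_{[b,b')}(u(s,\theta))\,ds=\int_b^{b'}L(t,\theta,a)\,a^2\,da .
\]
Thus (\ref{otf}) holds for rational $(t,\theta)$. For continuous $F$ with
compact support both of its sides are continuous in $(t,\theta)$, so it
holds for all $(t,\theta)$.

It follows that $G$ is Borel. Kolmogorov's criterion in four parameters
and Proposition \ref{mom} with $n>64$ give $\PP_\nu(G)=1$.

\vspace{.2cm}\noindent
{\bf Step 2.} Let
$G_+=\bigcap_{s>0}\vartheta_s^{-1}G=\bigcap_k\vartheta_{1/k}^{-1}G$.
Since $P_s(x,\cdot)\ll\nu$, we have $\PP_x(G_+)=1$ for every $x$.

Moreover $\PP_x(G)=1$ for q.e.\ $x$. Indeed, let $\tau$ be the entrance
time into a compact subset of $\{x:\PP_x(G^c)>0\}$. Since $G$ is stable
under shifts, the strong Markov property gives
\[
0=\PP_\nu(G^c)\ge\E_\nu\big[\PP_{X_\tau}(G^c)\,;\,\tau<\infty\big].
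\]
So $\tau=\infty$ a.s., and (a) applies.

\vspace{.2cm}\noindent
{\bf Step 3.} Extend $L$ from $G$ to $G_+$ by $L(0,z)=0$ and the
increasing limit
\[
L(t,z)=\lim_{s\downarrow0}L(t-s,z)\circ\vartheta_s
=\lim_{s\downarrow0}\,\lim_{\epsilon\downarrow0}
\int_s^tf_{z,\epsilon}(X_{s'})\,ds',
\]
and set $L=0$ off $G_+$. Then $L$ is jointly measurable and adapted. On
$G_+$ it is additive, and it satisfies (\ref{otf}) by monotone
convergence. This proves point 3.

By Fatou's lemma, Lemma \ref{init} also holds with $L(\tau,z)$ in place
of $A(\tau,z,\epsilon)$. Hence $L(\cdot,z)$ is a PCAF in the strict
sense, with defining set $G_+\cap\{L(1,z)<\infty\}$.

Consider the limits $A(\cdot,z,\epsilon)\to L(\cdot,z)$ and
$L(\cdot,z')\to L(\cdot,z)$. Both hold locally uniformly on every path in
$G$. So Step 2 gives conditions 1 and 2 of Definition \ref{conv}.
Condition 3 follows from condition 1 and Lemma \ref{init}, since
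$|B^\lambda_t-B_t|\le B^\lambda_\tau+B_\tau$ for $t\le\tau$. Finally, by
(\ref{otf}),
\[
\frac1\epsilon\int_0^t1_{[a,a+\epsilon]}(u(s,\theta))\,ds
=\frac{(a+\epsilon)^3-a^3}{3\epsilon}\,A(t,z,\epsilon),
\]
and the factor on the right tends to $a^2$. This proves point 1.

Let $\varphi\in C_b(K_0)$. By (\ref{AL}),
$\int_0^1\varphi(X_t)\,A(dt,z,\epsilon)$ converges $\PP_\nu$-a.s.\ to
$\int_0^1\varphi(X_t)\,L(dt,z)$. It is bounded in $L^2(\PP_\nu)$ by
Proposition \ref{mom}. By (\ref{avg}) its mean is
$\int_0^1\sigma_{\theta,a_v}(\varphi)\,dv$, which tends to
$\sigma_z(\varphi)$. So $L(\cdot,z)$ has Revuz measure $\sigma_z$. The
support property was shown in Step 1, and point 2 follows.
\quad$\square$

\section{The reflecting measure $\eta$}

We use one more result from \cite[Theorem 7]{za02}.
\begin{itemize}
\item[(c)] For every compact interval $I\subset(0,1)$, the process
$t\mapsto\eta([0,t]\times I)$ is a PCAF of $u$ in the strict sense, with
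Revuz measure
\[
\frac12\int_I\frac{\nu(\,\cdot\,|\,x(\theta)=0)}
{\sqrt{2\pi\theta^3(1-\theta)^3}}\,d\theta
\ =\ \frac14\int_I\sigma_{\theta,0}\,d\theta .
\]
\end{itemize}

\begin{theorem}\label{main}
Set $l(t,\theta):=L(t,\theta,0)$. Limits and continuity are understood in
the sense of Definition \ref{conv}.
\begin{itemize}
\item[1.] The family $(l(\cdot,\theta))_{\theta\in(0,1)}$ consists of
PCAFs in the strict sense, is jointly measurable and continuous in
$\theta$, and
\[
l(t,\theta)=\lim_{\epsilon\downarrow0}\frac3{\epsilon^3}
\int_0^t1_{[0,\epsilon]}(u(s,\theta))\,ds .
\]
\item[2.] The functional $l(\cdot,\theta)$ increases only on
$\{t:u(t,\theta)=0\}$, and its Revuz measure is
\[
\sqrt{\frac2{\pi\theta^3(1-\theta)^3}}\;\nu(\,dx\,|\,x(\theta)=0).
\]
\item[3.] $l(t,\theta)=\lim_{a\downarrow0}a^{-2}\,l^a(t,\theta)$.
\item[4.] For every $x\in K_0$, a.s., for all $t\ge0$,
\[
\eta([0,t],d\theta)=\frac14\,l(t,\theta)\,d\theta .
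\]
\item[5.] For every $a\in(0,1)$,
\begin{align*}
\lim_{\epsilon\downarrow0}\sqrt\epsilon\int_0^a
\Big(1\wedge\frac\theta\epsilon\Big)\,\eta([0,t],d\theta)
&=\sqrt{\frac2\pi}\;t,\\
\lim_{\epsilon\downarrow0}\sqrt\epsilon\int_a^1
\Big(1\wedge\frac{1-\theta}\epsilon\Big)\,\eta([0,t],d\theta)
&=\sqrt{\frac2\pi}\;t .
\end{align*}
These two limits hold a.s., locally uniformly in $t\ge0$, for every
$x\in K_0$.
\end{itemize}
\end{theorem}
{\bf Proof.} Points 1--3 are Theorem \ref{occ} at $a=0$.

For point 4, let $I\subset(0,1)$ be a compact interval. By Lemma
\ref{init} and Fubini's theorem, $\frac14\int_Il(t,\theta)\,d\theta$ is a
PCAF in the strict sense, with defining set
$G_+\cap\{\int_Il(1,\theta)\,d\theta<\infty\}$ and with the Revuz measure
in (c). By (b) it equals $\eta([0,t]\times I)$, $\PP_\nu$-a.s. Since
$P_s(x,\cdot)\ll\nu$, the two functionals have $\PP_x$-a.s.\ the same
increments after any time $s>0$. Let $s\downarrow0$, and let $I$ range
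over the intervals with rational endpoints. This proves point 4.

By symmetry it is enough to prove the first limit in point 5. Set
$g_\epsilon(x)=x(\epsilon)/\sqrt\epsilon$, so that
$\nu(g_\epsilon)=\sqrt{8(1-\epsilon)/\pi}$ and $\nu(g_\epsilon^2)\le3$.
The kernel of $S_s$ at the point $\epsilon$ has squared $H$-norm
\[
2\sum_{m\ge1}e^{-\pi^2m^2s}\sin^2(m\pi\epsilon)\le C\epsilon^2s^{-3/2}.
\]
So (\ref{comp}) gives
\begin{equation}\label{bd}
|g_\epsilon(X^x_s)-g_\epsilon(X^y_s)|\le
C\sqrt\epsilon\;s^{-3/4}\,\|x-y\| .
\end{equation}
Take expectations and integrate in $y$ with respect to $\nu$. This gives
$\|P_sg_\epsilon-\nu(g_\epsilon)\|_2\le C\sqrt\epsilon\,s^{-3/4}$, and
therefore
\[
{\rm Var}_\nu\int_0^tg_\epsilon(X_s)\,ds\le
2t\int_0^t\|g_\epsilon\|_2\,\|P_sg_\epsilon-\nu(g_\epsilon)\|_2\,ds
\le C\,t^{5/4}\sqrt\epsilon .
\]
These variances are summable along $\epsilon_j=j^{-4}$. Hence, for fixed
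$t$,
\begin{equation}\label{lln}
\int_0^tg_{\epsilon_j}(X_s)\,ds\ \longrightarrow\ \sqrt{8/\pi}\;t
\end{equation}
$\PP_\nu$-a.s. So (\ref{lln}) holds a.s.\ for at least one initial value,
and then for all of them by (\ref{bd}).

The function $k_\epsilon$ of Section 2 has as second derivative a point
mass at $\epsilon$, of weight $-1/(\epsilon(1-\epsilon))$. Since
$\int_0^tu(s,\cdot)\,ds$ is continuous, smoothing the corner shows that
(\ref{weak}) applies to $k_\epsilon$:
\[
\sqrt\epsilon\int_0^1k_\epsilon(\theta)\,\eta([0,t],d\theta)
=\frac1{2(1-\epsilon)}\int_0^tg_\epsilon(X_s)\,ds
+\sqrt\epsilon\,\big(\langle X_t-x,k_\epsilon\rangle
-W_t(k_\epsilon)\big).
\]
The last term tends to $0$ a.s.\ along $\epsilon_j$, because
$\|k_\epsilon\|\le1$ and $\sum_j\epsilon_j<\infty$. Moreover, for
$\epsilon\le a$,
\[
\Big|k_\epsilon(\theta)-\Big(1\wedge\frac\theta\epsilon\Big)
1_{(0,a]}(\theta)\Big|\le C_a\,\theta(1-\theta),
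\]
and the right-hand side is integrable for $\eta([0,t],d\theta)$. With
(\ref{lln}), this proves the limit in point 5 a.s.\ along $\epsilon_j$,
for all rational $t$.

The integral $\int_0^a(1\wedge\theta/\epsilon)\,\eta([0,t],d\theta)$ is
monotone in $\epsilon$, and $\epsilon_{j+1}/\epsilon_j\to1$. So the limit
holds as $\epsilon\downarrow0$. The integral is also monotone in $t$ and
the limit is continuous, so the convergence is locally uniform in $t$.
\quad$\square$

\begin{corollary}
For every $x\in K_0$, a.s., $\eta((s,t],d\theta)$ has a density which is
jointly continuous in $0<s\le t$ and $\theta\in(0,1)$. For q.e.\ $x$ the
same holds for $0\le s\le t$.
\end{corollary}
{\bf Proof.} By point 4 the density is
$\frac14L(t-s,\theta,0)\circ\vartheta_s$. It has the first property on
$G_+$ and the second on $G$. \quad$\square$

\end{document}
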